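\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\CA{{\mathcal A}}
\newcommand\CC{{\mathcal C}}
\newcommand\CD{{\mathcal D}}
\newcommand\CJ{{\mathcal J}}
\newcommand\CS{{\mathcal S}}
\newcommand\CW{{\mathcal W}}
\newcommand\BN{{\mathbf N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp Fefferman--Stein inequalities]{Sharp Fefferman--Stein inequalities for maximally modulated singular integrals}
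\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a maximally modulated Calderón--Zygmund operator $T^\Phi$ maps $L^p(M^{\lfloor p\rfloor+1}w)$ to $L^p(w)$, uniformly in the weight $w$, if and only if it is bounded on unweighted $L^p$ for that one exponent. The iterated maximal function may be replaced by the maximal operator of any rearrangement invariant space $X$ satisfying an integral condition $\CJ_p(X)<\infty$, with constant at most a multiple of $(\|T^\Phi\|_{p\to p}+p')\CJ_p(X)$. The condition is necessary for the Carleson operator, and the Hilbert transform attains the bound uniformly in $p$ and $X$. In particular, the Fefferman--Stein constant of the Carleson operator is comparable to its unweighted norm as $p\to1$, which answers a question of Beltran. We also prove weak-type and endpoint versions, one of which answers a question of Flórez-Amatriain on the Rubio de Francia square function. In place of sparse domination we use a decomposition adapted to the weight.
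\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood maximal operator $M$ maps $L^p(Mw)$ to $L^p(w)$ for $1<p<\infty$, with a bound that does not depend on the weight $w$.\footnote{A weight is a non-negative locally integrable function, and $w(E)=\int_Ew$. We write $p'$ for the conjugate exponent and $\|U\|_{p\to p}$ for the norm of $U$ on unweighted $L^p$. Constants, including those implicit in $\lesssim$ and $\approx$, never depend on $f$ or $w$. Inequalities are stated for bounded, compactly supported $f$.} This is the inequality of Fefferman and Stein \cite{FS}. Singular integrals require a larger maximal function on the right. Córdoba and Fefferman \cite{CF} used $(Mw^s)^{1/s}$ with $s>1$. Work of Wilson \cite{Wi} and Pérez \cite{Pe} reduced this to the iterate $M^{\lfloor p\rfloor+1}w$, and Pérez found the exact condition on an Orlicz maximal function. Beltran \cite{Be} extended these results to the Carleson operator and its relatives. In this paper we determine the operators and the rearrangement invariant maximal functions for which Beltran's theorem holds, and the size of the constant.

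By a Calderón--Zygmund operator we mean an operator $T$, bounded on $L^2(\R^n)$, such that $Tf(x)=\int K(x,y)f(y)dy$ for $x\notin\supp f$, where
\begin{enumerate}[(i)]
\item $|K(x,y)|\leq C_K|x-y|^{-n}$;
\item $|K(x,y)-K(x',y)|\leq\omega\big(\frac{|x-x'|}{|x-y|}\big)|x-y|^{-n}$ if $|x-x'|<|x-y|/2$, for a non-decreasing $\omega$ with $\int_0^1\omega(t)\frac{dt}t\leq C_K$.
\end{enumerate}
No smoothness in $y$ is required. As in \cite{GMS,DiPL}, a non-empty family $\Phi$ of real measurable functions gives rise to the \textit{maximally modulated} operator
$$
T^\Phi f=\sup_{\phi\in\Phi}|T(e^{2\pi i\phi}f)|,
$$
the supremum being taken in the lattice of measurable functions. For the Hilbert transform $Hf(x)=\pv\int\frac{f(y)}{x-y}dy$ and the family of linear phases, this is the Carleson operator $\CC$. We write $M_A$ for the maximal operator formed from the Luxemburg averages of a Young function $A$.

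\begin{theorem}[\cite{Be}]\label{thm:Be}
Let $T$ have a kernel that is Hölder regular in both variables, and suppose that $T^\Phi$ is of weak type $(r,r)$ for all $r$ in some interval $(1,r_0]$. Then for $1<p<\infty$ and every weight $w$,
\begin{equation}\label{FSiter}
\|T^\Phi f\|_{L^p(w)}\leq C_p\|f\|_{L^p(M^{\lfloor p\rfloor+1}w)}.
\end{equation}
More generally, $M^{\lfloor p\rfloor+1}$ may be replaced by $M_A$ if $A$ is doubling and
\begin{equation}\label{Orlicz}
\int_1^\infty\Big(\frac t{A(t)}\Big)^{p'-1}\frac{dt}t<\infty.
\end{equation}
\end{theorem}

The constant obtained in \cite{Be} grows exponentially in $p'$. In the last section of that paper it is asked whether this can be improved, whether $C_p$ is sensitive to the unweighted bounds of $T^\Phi$, and whether growth of order $(p-1)^{-2}$ is possible for $\CC$.

The proof of Theorem \ref{thm:Be} passes through sparse operators with $L^r$ averages. Flórez-Amatriain \cite{FA} has recently proved the Orlicz estimate for these operators whenever $r<p$. Together with Lerner's sparse bound \cite{Le}, this shows that a weak-type estimate at one exponent $r<p$ is enough. The method cannot reach $r=p$, where the sparse operators are unbounded. For unmodulated operators, Hytönen and Pérez \cite{HP15} gave quantitative upper bounds in the Orlicz scale, and Treil and Volberg \cite{TV} replaced Orlicz bumps by Lorentz and entropy bumps when $p=2$.

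Our first result says that no information below the exponent $p$ is needed.

\begin{theorem}\label{thm:iter}
Let $T^\Phi$ be a maximally modulated Calderón--Zygmund operator and let $1<p<\infty$. Then \eqref{FSiter} holds for all weights if and only if $T^\Phi$ is bounded on $L^p(\R^n)$. For $1<p\leq3/2$ the best constant satisfies
$$
\|T^\Phi\|_{p\to p}\leq C_p\leq C\big(\|T^\Phi\|_{p\to p}+p'\big),
$$
where $C$ depends only on $n$ and $C_K$.
\end{theorem}

This is a special case of a theorem with smaller maximal functions. Let $X$ be a rearrangement invariant (r.i.) Banach function space on $(0,1)$. Let $\varphi(s)=\|\chi_{(0,s)}\|_X$ be its fundamental function, normalised by $\varphi(1)=1$. Set
$$
M_Xw(x)=\sup_{Q\ni x}\big\|(w\chi_Q)^*(|Q|\,\cdot)\big\|_X,
$$
where $Q$ runs over open cubes and $*$ denotes the non-increasing rearrangement, and
$$
\CJ_p(X)=\CJ_p(\varphi)=\bigg(\frac1{p-1}\int_0^1\Big(\frac s{\varphi(s)}\Big)^{p'-1}\frac{ds}s\bigg)^{1/p'}.
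$$
Thus $\CJ_p(L^\infty)=1$ and $\CJ_p(L^r)=(r')^{1/p'}$. For an Orlicz space with $A(1)=1$ we have $M_X=M_A$, and the substitution $s=1/A(t)$ shows that $\CJ_p(X)^{p'}=1+I/(p-1)$, where $I$ is the integral in \eqref{Orlicz}. Given an operator $U$, let $\BN_p(U,X)\in[0,\infty]$ be the least constant such that
$$
\|Uf\|_{L^p(w)}\leq\BN_p(U,X)\|f\|_{L^p(M_Xw)}
$$
for all $f$ and all weights $w$. Taking $w=1$ gives $\BN_p(U,X)\geq\|U\|_{p\to p}$. We can now state the main theorem and its converse.

\begin{theorem}\label{thm:main}
For every maximally modulated Calderón--Zygmund operator, every $1<p<\infty$ and every r.i. space $X$,
\begin{equation}\label{main}
\BN_p(T^\Phi,X)\leq C\big(\|T^\Phi\|_{p\to p}+p'\big)\CJ_p(X),
\end{equation}
where $C$ depends only on $n$ and $C_K$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\Phi$, every $1<p<\infty$ and every r.i. space $X$,
$$
\BN_p(H^\Phi,X)\geq\tfrac1{30}\,pp'\CJ_p(X).
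$$
The best constant in the corresponding inequality from $L^p(M_Xw)$ to $L^{p,\infty}(w)$ is at least $\frac1{30}\,p\,\CJ_p(X)$.
\end{theorem}

Since $\|H\|_{p\to p}\approx pp'$, the two theorems give
$$
\BN_p(H,X)\approx pp'\CJ_p(X)
$$
with absolute constants. Hence \eqref{main} is sharp in $p$ and $X$ simultaneously. Both extensions of Theorem \ref{thm:Be} are strict. In Section \ref{sec:remarks} we give an operator $H^\Phi$ that is bounded on $L^p$ and not of weak type $(r,r)$ for any $r<p$. We also give a space with $\CJ_p(X)<\infty$ and a weight such that $M_Xw<\infty$ almost everywhere, while $M_Aw\equiv\infty$ for \textit{every} $A$ satisfying \eqref{Orlicz}.

For the Carleson operator we obtain the following, the last part of which answers the questions from \cite{Be} quoted above.

\begin{corollary}\label{cor:C}
Let $1<p<\infty$. Then $\BN_p(\CC,X)$ is finite if and only if $\CJ_p(X)$ is. Moreover, with absolute constants:
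\begin{enumerate}[(i)]
\item $\BN_p(\CC,X)\lesssim\|\CC\|_{p\to p}\CJ_p(X)$;
\item if $p\geq3/2$, then $\BN_p(\CC,X)\approx p\,\CJ_p(X)$;
\item if $p\leq3/2$, the best constant in $\|\CC f\|_{L^p(w)}\leq C_p\|f\|_{L^p(M^2w)}$ satisfies $C_p\approx\|\CC\|_{p\to p}\lesssim(p-1)^{-2}$.
\end{enumerate}
\end{corollary}

Weak-type inequalities also pass to arbitrary weights with no change of exponent.

\begin{theorem}\label{thm:weak}
Let $1<p<\infty$ and let $T^\Phi$ be of weak type $(p,p)$. Then for every r.i. space $X$ and every weight $w$,
$$
\|T^\Phi f\|_{L^{p,\infty}(w)}\leq C\CJ_p(X)\|f\|_{L^p(M_Xw)},
$$
with $C$ independent of $X$.
\end{theorem}

At $p=1$ the maximal function we obtain depends on the growth of the unweighted $L^p$ norms.

\begin{theorem}\label{thm:end}
Let $\gamma\geq1$. Let $\Gamma$ be a doubling Young function with $\Gamma(t)\gtrsim t$ for $t>0$ and $\Gamma(t^2)\lesssim t\,\Gamma(t)$ for $t\geq1$. Suppose that $\|T^\Phi\|_{p\to p}\lesssim(p-1)^{-\gamma}$ for $1<p\leq2$, and that
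\begin{equation}\label{modular}
|\{T^\Phi f>\lambda\}|\lesssim\int_{\R^n}\Gamma(|f|/\lambda),\qquad\lambda>0.
\end{equation}
Then, with $A(t)=t(\log\log(e^e+t))^\gamma$, every weight $w$ satisfies
$$
w(\{T^\Phi f>\lambda\})\lesssim\int_{\R^n}\Gamma(|f|/\lambda)\,M_Aw,\qquad\lambda>0.
$$
\end{theorem}

This applies to $\CC$ with $\gamma=2$; see Section \ref{sec:appl}. For unmodulated operators, the case $\Gamma(t)=t$, $\gamma=1$ is a recent theorem of Rivera-Ríos \cite{RR}. It improves on \cite{DLR} and is optimal by \cite{CLO}.

In sparse domination the cubes are chosen according to the function. Here they are chosen according to the weight alone: they are the Whitney cubes of the level sets of its maximal function. This allows us to apply the unweighted estimate at the exponent $p$ itself. Sorting by the level sets of $Mw$ is classical for square functions; see Chang, Wilson and Wolff \cite{CWW}. The telescoping over tripled cubes in Section \ref{sec:dec} is that of Lerner \cite{Le}. The weak-type proof uses an absorption argument as in Domingo-Salazar, Lacey and Rey \cite{DLR}, and a count of martingale jumps that is related to the count of crossings in \cite{RR}.

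\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec:dec} contains the decomposition of the operator, and Section \ref{sec:weight} the estimates for the weight. They are combined in Section \ref{sec:proof} to prove Theorems \ref{thm:iter} and \ref{thm:main}. The lower bound and Corollary \ref{cor:C} are proved in Section \ref{sec:lower}, and Theorems \ref{thm:weak} and \ref{thm:end} in Section \ref{sec:weak}. Section \ref{sec:appl} gives applications, and Section \ref{sec:remarks} the two examples.

\section{A pointwise estimate by Whitney cubes}\label{sec:dec}

Fix a dyadic grid $\CD$ of half-open cubes. Let $U$ map bounded, compactly supported functions to non-negative, a.e. finite measurable functions, with $U(f+g)\leq Uf+Ug$ and $U(\lambda f)=|\lambda|Uf$ a.e. We call $U$ \textit{regular} with constant $\kappa\geq1$ if
\begin{equation}\label{regular}
\esssup_QUf\leq\kappa\essinf_QUf\quad\text{whenever $Q\in\CD$ and $f=0$ on $3Q$.}
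\end{equation}
The kernel enters our upper bounds only through the next lemma.

\begin{lemma}\label{lem:regular}
The operator $U=T^\Phi+M$ is regular, with $\kappa$ depending only on $n$ and $C_K$.
\end{lemma}

\begin{proof}
Let $f=0$ on $3Q$ and $x,x'\in Q$. If a cube contains $x$ and meets the complement of $3Q$, then its triple contains $x'$. Hence $Mf(x)\leq3^nMf(x')$. Using (i) where $|x-y|\leq2\sqrt n\,\ell(Q)$, and (ii) on dyadic annuli elsewhere,
$$
\int|K(x,y)-K(x',y)||f(y)|dy\leq C_nC_KMf(x).
$$
The left side is unchanged when $f$ is modulated, so $T^\Phi f(x)\leq T^\Phi f(x')+C_nC_KMf(x)$. These two estimates give \eqref{regular}.
\end{proof}

Let $v$ be a positive, bounded, lower semicontinuous function that tends to $0$ at infinity, and let $b\geq2$. The sets $\Omega_k=\{v>b^k\}$, $k\in\Z$, are open and bounded. They are empty for large $k$, and each compact set is contained in one of them. Let $\CW_k$ be the family of maximal cubes $P\in\CD$ with $5P\subset\Omega_k$. These cubes partition $\Omega_k$, and by maximality
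\begin{equation}\label{Whitney}
11P\not\subset\Omega_k,\qquad P\in\CW_k.
\end{equation}
For $y\in3P$, the $\ell^\infty$ distance from $y$ to $\Omega_k^c$ therefore lies between $\ell(P)$ and $7\ell(P)$. Given $y$ and $k$, at most three sidelengths can occur, and so
\begin{equation}\label{overlap}
\sum_{P\in\CW_k}\chi_{3P}\leq3^{n+1}\chi_{\Omega_k}.
\end{equation}

Let $\CW$ be the disjoint union of the families $\CW_k$. Thus each $P\in\CW$ carries a level $k(P)$, and one cube may be listed at several levels. Each $P\in\CW_k$ lies in a unique $\widehat P\in\CW_{k-1}$, and $3P\subset3\widehat P$. We write $\ch(Q)=\{P\in\CW:\widehat P=Q\}$ for the children of $Q$. Summing a geometric series in \eqref{overlap} gives
\begin{equation}\label{geometric}
\sum_{Q\in\CW}b^{k(Q)}\chi_{3Q}\leq2\cdot3^{n+1}v.
\end{equation}

\begin{proposition}\label{prop:dec}
Let $U$ be regular and let $f$ be bounded with compact support. Then $Uf\leq S_0+S_1$ a.e., where
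$$
S_0=\sum_{Q\in\CW}U(f\chi_{3Q})\,\chi_{Q\setminus\Omega_{k(Q)+1}},\qquad S_1=\sum_{P\in\CW}c_P\chi_P,
$$
and the numbers $c_P\geq0$ satisfy
\begin{equation}\label{cP}
c_P\leq\kappa\big(U(f\chi_{3\widehat P})(y)+U(f\chi_{3P})(y)\big)\quad\text{for a.e. }y\in P.
\end{equation}
\end{proposition}

\begin{proof}
Let $c_P=\esssup_PU(f\chi_{3\widehat P\setminus3P})$. Then \eqref{cP} follows from \eqref{regular} and sublinearity. The countably many sets $Q\setminus\Omega_{k(Q)+1}$ partition $\R^n$. Fix $Q\in\CW_m$, and for $k\leq m$ let $P_k$ be the cube of $\CW_k$ containing $Q$. As $k\to-\infty$ we have $\ell(P_k)\to\infty$, so $3P_k$ eventually contains $\supp f$. Hence
$$
f=f\chi_{3Q}+\sum_{k\leq m}f\chi_{3P_{k-1}\setminus3P_k},
$$
with finitely many non-zero terms. Applying $U$ gives the claim on $Q\setminus\Omega_{m+1}$.
\end{proof}

\section{Bounds for the weight}\label{sec:weight}

We recall two facts from \cite[Chapter 2, Section 5]{BS}. First, $\varphi$ is quasi-concave: both $\varphi(s)$ and $s/\varphi(s)$ are non-decreasing. In particular $s\leq\varphi(s)\leq1$. Second, $\sup_s\frac{\varphi(s)}s\int_0^sg^*\leq\|g\|_X$. For any quasi-concave $\varphi$, the left side is the norm of an r.i. space with fundamental function $\varphi$, the Marcinkiewicz space. Its maximal operator is
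$$
M_\varphi w(x)=\sup_{Q\ni x}\ \sup_{E\subset Q,\ |E|>0}\varphi\Big(\frac{|E|}{|Q|}\Big)\frac{w(E)}{|E|}.
$$
Thus $Mw\leq M_\varphi w\leq M_Xw$, and it is enough to prove our upper bounds with $M_\varphi$.

We make two reductions. We may assume that $\varphi(0+)=0$. Indeed, the quasi-concave functions $\varphi_N(s)=\min\{\varphi(s),N\sqrt s\}$, $N\geq1$, satisfy $M_{\varphi_N}\leq M_\varphi$, and if $\CJ_p(\varphi)<\infty$ then $\CJ_p(\varphi_N)\to\CJ_p(\varphi)$ by dominated convergence. By monotone convergence we may also assume that $w$ is bounded, compactly supported and not zero. Then
$$
v=M_\varphi w
$$
is positive and lower semicontinuous, and $w\leq v$ a.e. By quasi-concavity,
$$
v(x)\leq\|w\|_\infty\sup_{Q\ni x}\varphi\Big(\frac{|Q\cap\supp w|}{|Q|}\Big),
$$
so $v$ is bounded and tends to $0$ at infinity. From now on $\CW$ is the family built in Section \ref{sec:dec} from this $v$ and some $b\geq2$.

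For integers $j\geq0$ let
$$
h(j)=b^j\varphi(b^{-j}).
$$
This sequence is non-decreasing, and $1\leq h(j)\leq b^j$. Where $w(x)>0$, let $\nu(x)$ be the integer with $b^{\nu(x)}<w(x)\leq b^{\nu(x)+1}$. For $P\in\CW$ define
$$
d_P(x)=|\nu(x)-k(P)|,\qquad\Theta_P(j)=w(\{x\in P:d_P(x)\geq j\}).
$$

\begin{lemma}\label{lem:tail}
Let $B=12^n+b$. For all $P\in\CW$ and $j\geq0$,
$$
\Theta_P(j)\leq B\,\frac{b^{k(P)}|P|}{h(j)}.
$$
\end{lemma}

\begin{proof}
Write $k=k(P)$. The part of $P$ where $\nu\leq k-j$ has $w$-measure at most $b^{k-j+1}|P|\leq b^{k+1}|P|/h(j)$. Let $E$ be the part where $\nu\geq k+j$, and suppose that $s=|E|/|12P|$ is positive. By \eqref{Whitney}, the interior of $12P$ contains a point where $v\leq b^k$, so
$$
\varphi(s)\frac{w(E)}{|E|}\leq b^k.
$$
Since $w>b^{k+j}$ on $E$, we get $s\leq\varphi(s)\leq b^{-j}$. Therefore
$$
w(E)\leq b^k|12P|\frac s{\varphi(s)}\leq12^n\frac{b^k|P|}{h(j)}.\qedhere
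$$
\end{proof}

Cubes with $w(P)=0$ play no role below, and we omit them. For the others we write $\langle g\rangle_P=w(P)^{-1}\int_Pgw$. The sequence $\Theta_P(j)$ decreases from $w(P)$ to $0$, so for $0<\theta<1$ we may define
$$
j_\theta(P)=\max\{j\geq0:\Theta_P(j)\geq\theta w(P)\}.
$$
By this definition,
\begin{equation}\label{quantile}
w(P\cap\{d_P<j_\theta(P)\})\leq(1-\theta)w(P)<w(P\cap\{d_P\leq j_\theta(P)\}).
\end{equation}

We shall use the dyadic Carleson embedding theorem in the following form; see for instance \cite{HP13}. If $a_P\geq0$ and $\sum_{P\subset R}a_P\leq C_0w(R)$ for all $R\in\CD$, then
\begin{equation}\label{CET}
\sum_Pa_P\langle g\rangle_P^s\leq(s')^sC_0\int g^sw,\qquad g\geq0,\quad1<s<\infty.
\end{equation}

\begin{proposition}\label{prop:emb}
Let $1<p<\infty$, $q=p'$ and $b=2^p$. Then for all $g\geq0$,
$$
\bigg(\sum_{P\in\CW}\big(b^{k(P)}|P|\big)^{1-q}\Big(\int_Pgw\Big)^q\bigg)^{1/q}\leq C_n\CJ_p(\varphi)\|g\|_{L^q(w)}.
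$$
\end{proposition}

\begin{proof}
On $[b^{-j-1},b^{-j}]$ we have $s/\varphi(s)\geq1/(bh(j))$. Since $b^{1-q}=2^{-q}$ and $\log b\geq p/2$,
\begin{equation}\label{sigma}
\sigma:=\sum_{j\geq0}h(j)^{1-q}\leq2^{q+1}\CJ_p(\varphi)^q.
\end{equation}
Write $\pi_P=(b^{k(P)}|P|)^{1-q}$. Let $\theta=(2p)^{-2p}$ and $E_P=P\cap\{d_P\leq j_\theta(P)\}$, so that $w(P\setminus E_P)<\theta w(P)$. We treat $E_P$ and $P\setminus E_P$ separately.

The inequality $1-t\leq\log(1/t)$, applied to all terms but the last, gives
$$
\int_{E_P}\frac w{\Theta_P(d_P)}=\sum_{j=0}^{j_\theta(P)}\frac{\Theta_P(j)-\Theta_P(j+1)}{\Theta_P(j)}\leq1+\log\frac1\theta.
$$
By Hölder's inequality and Lemma \ref{lem:tail},
\begin{align*}
\pi_P\Big(\int_{E_P}gw\Big)^q&\leq\pi_P\Big(1+\log\frac1\theta\Big)^{q-1}\int_{E_P}g^q\,\Theta_P(d_P)^{q-1}w\\
&\leq\Big(B\Big(1+\log\frac1\theta\Big)\Big)^{q-1}\int_Pg^q\,h(d_P)^{1-q}w.
\end{align*}
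A point $x$ lies in at most one cube of each level, and $\sum_kh(|\nu(x)-k|)^{1-q}\leq2\sigma$. Hence
\begin{equation}\label{first}
\sum_P\pi_P\Big(\int_{E_P}gw\Big)^q\leq Y\int g^qw,\qquad Y=2\sigma\Big(B\Big(1+\log\frac1\theta\Big)\Big)^{q-1}.
\end{equation}

Now let $a_P=\pi_Pw(P)^q$. Since $w(P)\leq2w(E_P)$, the case $g=\chi_R$ of \eqref{first} gives $\sum_{P\subset R}a_P\leq2^qYw(R)$. Let $r=(2p)'$ and $s=q/r$. Then $1<s\leq q$ and $s'=2p-1$. Hölder's inequality gives
$$
\int_{P\setminus E_P}gw\leq\theta^{1/(2p)}w(P)\langle g^r\rangle_P^{1/r}=\frac{w(P)}{2p}\langle g^r\rangle_P^{1/r}.
$$
By \eqref{CET},
\begin{equation}\label{second}
\sum_P\pi_P\Big(\int_{P\setminus E_P}gw\Big)^q\leq(2p)^{-q}\sum_Pa_P\langle g^r\rangle_P^s\leq2^qY\int g^qw.
\end{equation}
Minkowski's inequality, \eqref{first} and \eqref{second} prove the proposition with constant
$$
3Y^{1/q}=3(2\sigma)^{1/q}\big((12^n+2^p)(1+2p\log(2p))\big)^{1/p}.
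$$
The last factor is bounded uniformly in $p$, and $(2\sigma)^{1/q}\leq8\CJ_p(\varphi)$ by \eqref{sigma}.
\end{proof}

\section{Proof of Theorems \ref{thm:iter} and \ref{thm:main}}\label{sec:proof}

Both theorems follow from a statement about regular operators.

\begin{theorem}\label{thm:abstract}
Let $U$ be regular with constant $\kappa$. For every $1<p<\infty$ and every r.i. space $X$ with $\CJ_p(X)<\infty$,
$$
\BN_p(U,X)\leq C_n\kappa\|U\|_{p\to p}\CJ_p(X).
$$
\end{theorem}

\begin{proof}
We make the reductions of Section \ref{sec:weight} and apply Proposition \ref{prop:dec} with $v=M_\varphi w$ and $b=2^p$. Write $N=\|U\|_{p\to p}$. By \eqref{geometric},
$$
\Lambda:=\Big(\sum_{Q\in\CW}b^{k(Q)}\int_{3Q}|f|^p\Big)^{1/p}\leq C_n\|f\|_{L^p(v)}.
$$
The terms of $S_0$ have disjoint supports, and $w\leq b^{k+1}$ a.e. outside $\Omega_{k+1}$. Since $b^{1/p}=2$, we obtain $\|S_0\|_{L^p(w)}\leq2N\Lambda$.

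For $P\in\ch(Q)$, taking $L^p(P)$ norms in \eqref{cP} gives
$$
c_P|P|^{1/p}\leq\kappa\|U(f\chi_{3Q})\|_{L^p(P)}+\kappa N\|f\|_{L^p(3P)}.
$$
The children of $Q$ are disjoint, and their triples lie in $3Q$ and satisfy \eqref{overlap}. Hence
$$
\Big(\sum_{P\in\ch(Q)}c_P^p|P|\Big)^{1/p}\leq C_n\kappa N\|f\|_{L^p(3Q)},
$$
and consequently
$$
\Big(\sum_{P\in\CW}c_P^p\,b^{k(P)}|P|\Big)^{1/p}\leq C_n\kappa N\Lambda.
$$
For $g\geq0$, Hölder's inequality and Proposition \ref{prop:emb} now give
$$
\int S_1gw=\sum_Pc_P\int_Pgw\leq C_n\kappa N\Lambda\,\CJ_p(\varphi)\|g\|_{L^{p'}(w)}.
$$
The theorem follows by duality, since $\CJ_p(\varphi)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:abstract} to $U=T^\Phi+M$, using Lemma \ref{lem:regular} and $\|M\|_{p\to p}\leq C_np'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
Necessity and the lower bound follow from $w=1$. Conversely, let $m=\lfloor p\rfloor$ and $X=L(\log L)^m$. Then $\varphi(s)\approx s\log^m(e/s)$ and, as observed by Pérez \cite{Pe}, $M_Xw\lesssim M^{m+1}w$, with constants depending only on $n$ and $m$. Since $m>p-1$,
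$$
\frac1{p-1}\int_0^1\log^{-m(p'-1)}(e/s)\frac{ds}s=\frac1{m+1-p}.
$$
Thus $\CJ_p(X)\leq C_m(m+1-p)^{-1/p'}$. This is finite, and it is bounded by an absolute constant for $p\leq3/2$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

We test on the characteristic function of a set built on many separated scales. Weights of this general kind go back to Reguera and Thiele \cite{RT}. At each scale we use an identity underlying a theorem of Stein and Weiss \cite{SW}: if $F$ is a finite union of disjoint compact intervals $[x_i,y_i]$, then
\begin{equation}\label{Boole}
|\{x\notin F:H\chi_F(x)>\lambda\}|=\frac{|F|}{e^\lambda-1},\qquad\lambda>0.
\end{equation}
To see this, write
$$
R(x)=\prod_i\frac{x-x_i}{x-y_i}=1+\sum_i\frac{\rho_i}{x-y_i}.
$$
The residues $\rho_i$ are positive with sum $|F|$. Moreover $H\chi_F=\log R$ off $F$, while $R<0$ in the interior of $F$. So \eqref{Boole} is Boole's identity $|\{R-1>t\}|=t^{-1}\sum_i\rho_i$ (see \cite{Lo}) with $t=e^\lambda-1$.

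\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $H^\Phi(e^{-2\pi i\phi}f)\geq|Hf|$ for $\phi\in\Phi$, it suffices to treat $H$. Write $q=p'$.

Starting from $F_0=[0,1]$, we construct decreasing sets $F_j$, each a finite union of compact intervals, with $|F_j|=4^{-j}$. Given $F_j$, by \eqref{Boole} the set $\{x\notin F_j:q<H\chi_{F_j}(x)\leq2q\}$ has measure $|F_j|e^q/(e^{2q}-1)$. It therefore contains a compact set $E_j$ with
$$
|E_j|\geq e^{-q}4^{-j}.
$$
Let $\delta_j=\dist(E_j,F_j)>0$. Divide $F_j$ into finitely many intervals of length at most $\min\{\delta_j,\delta_j^2/4\}$, which we call the pieces of $F_j$. Let $F_{j+1}$ be the union of their closed left quarters.

Fix $N\geq1$, and let $j<N$ and $x\in E_j$. The probability densities $4^N\chi_{F_N}$ and $4^j\chi_{F_j}$ give the same mass to each piece of $F_j$. On each piece, the function $y\mapsto1/(x-y)$ varies by at most $1/4$. Hence
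$$
|4^NH\chi_{F_N}(x)-4^jH\chi_{F_j}(x)|\leq\tfrac14.
$$
With $w=\chi_{F_N}$ and $s_j=4^{j+1-N}$, it follows that
\begin{equation}\label{Hw}
\tfrac3{16}\,qs_j\leq Hw\leq\tfrac9{16}\,qs_j\quad\text{on }E_j.
\end{equation}
These ranges are disjoint, so $E_0,\dots,E_{N-1}$ are disjoint.

If an interval $Q\ni x$ meets $F_N$, then $|Q|\geq\delta_j$, so the pieces of $F_j$ that meet $Q$ lie in $3Q$. This gives $|F_N\cap Q|\leq3\cdot4^{j-N}|Q|\leq s_j|Q|$. Therefore
\begin{equation}\label{Mw}
M_Xw\leq\varphi(s_j)\quad\text{on }E_j.
\end{equation}

Now take
$$
f=\sum_{j<N}\Big(\frac{s_j}{\varphi(s_j)}\Big)^{q-1}\chi_{E_j},\qquad\Sigma=\sum_{j<N}|E_j|\,s_j\Big(\frac{s_j}{\varphi(s_j)}\Big)^{q-1}.
$$
By \eqref{Mw}, $\|f\|_{L^p(M_Xw)}\leq\Sigma^{1/p}$. By \eqref{Hw},
\begin{equation}\label{test}
\tfrac3{16}\,q\Sigma\leq\int f\,Hw=-\int_{F_N}Hf\leq|F_N|^{1/q}\|Hf\|_{L^p(w)}.
\end{equation}
Thus $\BN_p(H,X)\geq\frac3{16}q(\Sigma/|F_N|)^{1/q}$. Since $|E_j|s_j\geq4e^{-q}|F_N|$ and $s/\varphi(s)$ is non-decreasing,
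$$
\frac\Sigma{|F_N|}\geq4e^{-q}\sum_{i=0}^{N-1}\Big(\frac{4^{-i}}{\varphi(4^{-i})}\Big)^{q-1}\geq e^{-q}\int_{4^{-N}}^1\Big(\frac s{\varphi(s)}\Big)^{q-1}\frac{ds}s.
$$
Let $N\to\infty$. As $(p-1)^{1/q}=p\cdot p^{-1/p}q^{-1/q}\geq p/2$, we conclude that
$$
\BN_p(H,X)\geq\frac3{32e}\,pq\,\CJ_p(X)\geq\frac1{30}\,pq\,\CJ_p(X).
$$
For the weak-type statement, the right side of \eqref{test} may be replaced by $q|F_N|^{1/q}\|Hf\|_{L^{p,\infty}(w)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We have $\|\CC\|_{p\to p}\geq\|H\|_{p\to p}\gtrsim p'$, so the term $p'$ in Theorems \ref{thm:iter} and \ref{thm:main} can be dropped. By the Carleson--Hunt theorem \cite{Hu}, $\|\CC\|_{p\to p}$ is finite for $1<p<\infty$ and is $O(p)$ for $p\geq3/2$. Di Plinio and Fragkos \cite{DF} proved that the weak-type $(r,r)$ norm of $\CC$ is $O((r-1)^{-1})$ for $1<r\leq2$. Marcinkiewicz interpolation between $r=(p+1)/2$ and $r=2$ then gives $\|\CC\|_{p\to p}\lesssim(p-1)^{-2}$ for $p\leq3/2$. All the assertions now follow from Theorems \ref{thm:iter}, \ref{thm:main} and \ref{thm:lower}.
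\end{proof}

\section{Weak-type inequalities}\label{sec:weak}

We deduce Theorems \ref{thm:weak} and \ref{thm:end} from a single proposition. Let $\varphi$, $b$ and $h$ be as in Section \ref{sec:weight}, with $\varphi(0+)=0$.

\begin{proposition}\label{prop:weak}
Let $U$ be regular, let $\Gamma$ be a doubling Young function, and let $\beta:[1,\infty)\to[1,\infty)$ be non-decreasing, unbounded and doubling. Suppose that for all $f$,
\begin{equation}\label{W}
\int_t^1|\{Uf>\lambda\}|\,d\lambda\leq\beta(1/t)\int\Gamma(|f|),\qquad0<t\leq1.
\end{equation}
Suppose also that there are $D\geq1$ and $\tau_0\geq\tau_1\geq\dots>0$ such that
\begin{equation}\label{tau}
\sum_{j\geq0}\tau_j\leq1,\qquad\beta(1/\tau_j)\leq Dh(j)\quad(j\geq0).
\end{equation}
Then for every weight $w$ and every $\lambda>0$,
$$
w(\{Uf>\lambda\})\leq CD\int\Gamma(|f|/\lambda)\,M_\varphi w,
$$
where $C$ depends only on $n$, $\kappa$, $b$, $\beta$ and $\Gamma$.
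\end{proposition}

\begin{proof}
By homogeneity and doubling it suffices to bound $w(\{Uf>2\})$ by $CD\int\Gamma(|f|)M_\varphi w$. Since $M_\varphi$ is monotone, we may assume that $w$ is bounded, compactly supported, not zero, and vanishes outside $\{Uf>2\}$. We must then bound the finite quantity $w(\R^n)$.

Apply Proposition \ref{prop:dec} with $v=M_\varphi w$, and set
$$
\Lambda_Q=b^{k(Q)}\int_{3Q}\Gamma(|f|),\qquad\tilde c_P=\min\{c_P,1\}.
$$
By \eqref{geometric}, $\sum_Q\Lambda_Q\lesssim\int\Gamma(|f|)v$. The case $t=1/2$ of \eqref{W}, with the bound $w\leq b^{k+1}$ outside $\Omega_{k+1}$, gives $w(\{S_0>1\})\lesssim\sum_Q\Lambda_Q$. At $w$-almost every other point $S_1>1$, and so $\sum_P\tilde c_P\chi_P\geq1$. Hence
\begin{equation}\label{start}
w(\R^n)\leq C\sum_Q\Lambda_Q+\sum_P\tilde c_Pw(P).
\end{equation}

\textit{Step 1: the children of one cube.} By \eqref{cP}, for $Q\in\CW$ and $\lambda>0$,
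$$
\sum_{P\in\ch(Q):\,c_P>\lambda}|P|\leq|\{U(2\kappa f\chi_{3Q})>\lambda\}|+\sum_{P\in\ch(Q)}|\{U(2\kappa f\chi_{3P})>\lambda\}|.
$$
Integrating over $t<\lambda<1$ and using \eqref{W} and \eqref{overlap}, we get
$$
\sum_{P\in\ch(Q)}(\tilde c_P-t)_+|P|\lesssim\beta(1/t)\int_{3Q}\Gamma(|f|).
$$
Consequently, if $\mathcal P\subset\ch(Q)$ and $w(P)\leq\rho\,b^{k(P)}|P|$ for all $P\in\mathcal P$, then
\begin{equation}\label{children}
\sum_{P\in\mathcal P}\tilde c_Pw(P)\leq t\sum_{P\in\mathcal P}w(P)+C\rho\,\beta(1/t)\Lambda_Q,\qquad0<t\leq1.
\end{equation}

We say that $P$ has \textit{class} $a\in\{0,1,\dots\}$ if $2^a\leq h(j_{1/4}(P))<2^{a+1}$. By Lemma \ref{lem:tail}, such a cube satisfies
\begin{equation}\label{class}
w(P)\leq4B\,2^{-a}b^{k(P)}|P|.
\end{equation}
Let $J_a=\max\{j:h(j)<2^{a+1}\}$, which is finite because \eqref{tau} forces $h(j)\to\infty$. A cube $P$ of class $a$ has $j_{1/4}(P)\leq J_a$. We call it \textit{ordinary} if $j_{3/4}(\widehat P)\leq2J_a+1$, and \textit{exceptional} otherwise. Put $\eta=1/80$.

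\textit{Step 2: ordinary cubes.} Let $i(Q)=\lfloor j_{3/4}(Q)/2\rfloor$. If $Q$ has an ordinary child of class $a$, then $i(Q)\leq J_a$, so $h(i(Q))<2^{a+1}$. By \eqref{class}, we may apply \eqref{children} to all the ordinary children of $Q$ together, with $\rho=8B/h(i(Q))$ and $t=\eta\tau_{i(Q)}$. Using \eqref{tau} and the doubling of $\beta$, and summing over $Q$,
$$
\sum_{P\text{ ordinary}}\tilde c_Pw(P)\leq\eta\sum_Q\tau_{i(Q)}w(Q)+CD\sum_Q\Lambda_Q.
$$
By \eqref{quantile}, at least a quarter of the $w$-measure of $Q$ lies where $d_Q\leq j_{3/4}(Q)$. On that set $\tau_{i(Q)}\leq\tau_{\lfloor d_Q/2\rfloor}$. Hence
$$
\sum_Q\tau_{i(Q)}w(Q)\leq4\int\sum_{k\in\Z}\tau_{\lfloor|\nu(x)-k|/2\rfloor}\,w(x)dx\leq16\,w(\R^n),
$$
and
\begin{equation}\label{ordinary}
\sum_{P\text{ ordinary}}\tilde c_Pw(P)\leq16\eta\,w(\R^n)+CD\sum_Q\Lambda_Q.
\end{equation}

\textit{Step 3: exceptional cubes.} Let $\mathcal E_a$ be the family of exceptional cubes of class $a$. We claim that
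\begin{equation}\label{jumps}
\sum_{P\in\mathcal E_a}w(P)\leq12\,w(\R^n).
\end{equation}
The $\sigma$-algebras generated by $\CW_k$ and the measurable subsets of $\Omega_k^c$ increase with $k$. Orthogonality of the corresponding martingale differences in $L^2(w)$ gives
\begin{equation}\label{Bessel}
\sum_{P\in\CW}|\langle g\rangle_P-\langle g\rangle_{\widehat P}|^2w(P)\leq\int|g|^2w.
\end{equation}
Divide $\Z$ into blocks $I$ of $J_a+1$ consecutive integers, and let $Z_I=\{x:\dist(\nu(x),I)\leq J_a\}$. Each point lies in at most three of these sets. If $P\in\mathcal E_a$ and $k(P)\in I$, then
$$
\{d_P\leq j_{1/4}(P)\}\subset Z_I\subset\{d_{\widehat P}\leq2J_a+1\}\subset\{d_{\widehat P}<j_{3/4}(\widehat P)\}.
$$
By \eqref{quantile}, $\langle\chi_{Z_I}\rangle_P\geq3/4$ and $\langle\chi_{Z_I}\rangle_{\widehat P}\leq1/4$. So by \eqref{Bessel}, the sum of $w(P)$ over these cubes is at most $4w(Z_I)$. Summing over $I$ proves \eqref{jumps}.

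We apply \eqref{children} to $\mathcal E_a\cap\ch(Q)$, with $\rho=4B\,2^{-a}$ and $t=\eta(a+1)^{-2}$. A doubling function grows at most polynomially, so $\sum_a2^{-a}\beta((a+1)^2/\eta)<\infty$. Summing over $Q$ and $a$, and using \eqref{jumps},
\begin{equation}\label{exceptional}
\sum_{P\text{ exceptional}}\tilde c_Pw(P)\leq24\eta\,w(\R^n)+C\sum_Q\Lambda_Q.
\end{equation}

Inserting \eqref{ordinary} and \eqref{exceptional} in \eqref{start} gives $w(\R^n)\leq\frac12w(\R^n)+CD\sum_Q\Lambda_Q$. As $w(\R^n)$ is finite, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We prove the estimate for any regular $U$ of weak type $(p,p)$, with a constant that depends only on $n$, $p$, $\kappa$ and the weak-type norm. This covers $U=T^\Phi+M$. We may assume that $\CJ_p(\varphi)<\infty$ and $\varphi(0+)=0$. Condition \eqref{W} holds with $\Gamma(t)=t^p$ and $\beta(R)=CR^{p-1}$. Take $b=2^p$ and $\tau_j=h(j)^{1-p'}/\sigma$, with $\sigma$ as in \eqref{sigma}. Then \eqref{tau} holds with $D=C\sigma^{p-1}\lesssim\CJ_p(\varphi)^p$, and Proposition \ref{prop:weak} applies.
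\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
The operator $U=T^\Phi+M$ satisfies the same two hypotheses as $T^\Phi$. We check \eqref{W} with $\beta(R)=C\log^\gamma(eR)$. Let $R=1/t$, and write $f=f_1+f_2$ with $f_1=f\chi_{\{|f|\leq R\}}$. For $p=1+1/\log(eR)$,
$$
\int_t^1|\{Uf_1>\lambda/2\}|\,d\lambda\leq R^{p-1}\|2Uf_1\|_p^p\leq4R^{2(p-1)}\|U\|_{p\to p}^p\int|f|\lesssim\log^\gamma(eR)\int\Gamma(|f|).
$$
Where $|f|>R$ and $t\leq\lambda\leq1$, we have $|f|/\lambda\leq|f|^2$. Since $\Gamma(u)/u$ is non-decreasing,
$$
\Gamma(|f|/\lambda)\leq\frac{\Gamma(|f|^2)}{\lambda|f|}\lesssim\frac{\Gamma(|f|)}\lambda
$$
there. By \eqref{modular},
$$
\int_t^1|\{Uf_2>\lambda/2\}|\,d\lambda\lesssim\log R\int\Gamma(|f|).
$$
This proves \eqref{W}. For the fundamental function of $L(\log\log L)^\gamma$ and $b=2$ we have $h(j)\approx\log^\gamma(e+j)$. So \eqref{tau} holds with $\tau_j=(j+2)^{-2}$, and Proposition \ref{prop:weak} applies.
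\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The Rubio de Francia square function}

For a family $\mathcal I$ of disjoint intervals in $\R$, let
$$
G_{\mathcal I}f=\Big(\sum_{I\in\mathcal I}|(\chi_I\widehat f\,)^\vee|^2\Big)^{1/2}.
$$
Flórez-Amatriain \cite{FA} proved that $G_{\mathcal I}$ maps $L^2(M_Aw)$ to $L^{2,\infty}(w)$ if $A$ is doubling and satisfies \eqref{Orlicz} for some $p>2$. It is shown there that \eqref{Orlicz} with $p=2$ is necessary for a bound uniform in $\mathcal I$, and sufficiency is left open \cite[Section 1.3.3]{FA}. The next result shows that it is sufficient.

\begin{theorem}
For every $\mathcal I$, every r.i. space $X$ and every weight $w$,
$$
\|G_{\mathcal I}f\|_{L^{2,\infty}(w)}\leq C\CJ_2(X)\|f\|_{L^2(M_Xw)},
$$
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
A family $\CS$ of intervals is $\eta$-sparse if its members $Q$ have pairwise disjoint subsets of measure at least $\eta|Q|$. Let
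$$
\CA_\CS f=\sum_{Q\in\CS}\Big(\frac1{|Q|}\int_Q|f|^2\Big)^{1/2}\chi_Q.
$$
We use two known facts. First, for each $f$ there are three $\eta$-sparse families $\CS_i$, each contained in a dyadic grid, such that $G_{\mathcal I}f\leq C\sum_i\CA_{\CS_i}f$ a.e., where $C$ and $\eta$ are absolute; see \cite{DFPR} and \cite[(1.8), (2.3)]{FA}. Second, $\CA_\CS$ is of weak type $(2,2)$, with norm bounded in terms of $\eta$; this is the case $w=1$ of \cite[Theorem C]{FA}.

If $\CS\subset\CD$, $Q\in\CD$ and $f=0$ on $3Q$, then only intervals containing $Q$ contribute to $\CA_\CS f$ on $Q$. So $\CA_\CS f$ is constant there, and $\CA_\CS$ is regular with $\kappa=1$. The proof of Theorem \ref{thm:weak} therefore applies to each $\CA_{\CS_i}$, with an absolute constant.
\end{proof}

\subsection{The Carleson operator near $L^1$}

We saw that $\|\CC\|_{p\to p}\lesssim(p-1)^{-2}$. Hence Theorem \ref{thm:end} gives
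\begin{equation}\label{Cend}
w(\{\CC f>\lambda\})\lesssim\int_\R\Gamma(|f|/\lambda)\,M_{L(\log\log L)^2}w
\end{equation}
for all weights, whenever $\Gamma$ is as in that theorem and \eqref{Cend} holds for $w=1$. In particular one may put $M^2w$ on the right.

When $\Gamma(\sqrt t)$ is concave, Stein's maximal principle \cite{St} derives the periodic form of \eqref{modular} from the a.e. convergence of Fourier series of all functions in $L^\Gamma(\mathbb T)$. The inequality is invariant under dilations, so it passes to $\CC$ by the usual transference. Antonov's theorem \cite{An} thus allows a function with $\Gamma(t)\approx t\log t\log\log\log t$ at infinity. The $L\log L$ convergence theorem in the recent preprint \cite{OAI} allows $\Gamma(t)=t\log(e+t)$.

\subsection{Polynomial phases and vector-valued extensions}

The polynomial Carleson operators of Lie \cite{Lie} and Zorin-Kranich \cite{ZK} are bounded on $L^p$ for $1<p<\infty$, so Theorem \ref{thm:main} applies to them.

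The proofs of Theorem \ref{thm:abstract} and Proposition \ref{prop:weak} are unchanged if $f$ takes values in a Banach space and $|f|$ denotes its norm. For $f=(f_j)_j$ and $1\leq s<\infty$, Minkowski's inequality and the proof of Lemma \ref{lem:regular} show that
$$
Uf=\|(T^\Phi f_j)_j\|_{\ell^s}+M(\|f\|_{\ell^s})
$$
satisfies \eqref{regular}. So \eqref{main} holds for $\ell^s$-valued functions, with the norm of $T^\Phi$ on $L^p(\ell^s)$ in place of $\|T^\Phi\|_{p\to p}$.

\section{Further remarks}\label{sec:remarks}

In the two examples below, $1<p<\infty$ is fixed and constants may depend on it.

\subsection{An operator with no estimate below $p$}

For $i\geq1$ let $N_i=2^{2^i}$, $\varepsilon_i=2^{-ip'}$ and $B_i=\Z\cap[N_i,2N_i)$. For $m\in B_i$ let $I_m=[m,m+\varepsilon_i]$. Let $\Phi$ consist of the functions equal to $1/2$ on a finite union of the intervals $I_m$ and to $0$ elsewhere. Modulation then changes the sign of $f$ on those intervals.

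We first show that $H^\Phi$ is bounded on $L^p$. We have
$$
H^\Phi f\leq|Hf|+2\sum_m|H(f\chi_{I_m})|.
$$
The intervals $[m-2,m+2]$ have bounded overlap, so the parts of the summands supported there are controlled by the $L^p$ bound for $H$. By Hölder's inequality, what remains is at most a multiple of $\sum_ig_i$, where
$$
g_i(x)=2^{-i}\sum_{m\in B_i}\frac{\alpha_m}{1+|x-m|},\qquad\alpha_m=\|f\|_{L^p(I_m)}.
$$
The intervals $D_i=[N_i/2,3N_i]$ have bounded overlap, and Young's inequality gives
$$
\|g_i\|_{L^p(D_i)}\lesssim2^{-i}\log N_i\,\|\alpha\|_{\ell^p(B_i)}\lesssim\|\alpha\|_{\ell^p(B_i)}.
$$
Outside $D_i$ we have $g_i(x)\lesssim2^{-i}N_i^{1/p'}\|f\|_p/(N_i+|x|)$, and this function has $L^p$ norm $O(2^{-i}\|f\|_p)$. Summing over $i$ proves the bound.

Now let $f=\sum_{m\in B_i}\chi_{I_m}$, and let $x\in(m+\frac12,m+1)$ for some $m\in B_i$. Changing the signs to the right of $x$ gives
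$$
H^\Phi f(x)\geq\int\frac{f(y)}{|x-y|}dy\gtrsim\varepsilon_i\log N_i\approx\varepsilon_i^{1/p}.
$$
Hence $\|H^\Phi f\|_{r,\infty}/\|f\|_r\gtrsim\varepsilon_i^{1/p-1/r}$, which is unbounded if $r<p$. This operator satisfies \eqref{FSiter} by Theorem \ref{thm:iter}, although it has no weak-type estimate below $p$.

\subsection{A weight beyond the Orlicz scale}

On $\R$ let
$$
w(x)=\frac{\chi_{(0,c)}(x)}{x\big(\log(1/x)\log\log(1/x)\big)^p},
$$
with $c$ so small that $w$ is decreasing on $(0,c)$. Put $W(s)=\int_0^sw$. Then $\varphi(s)=sW(1)/W(s)$ is quasi-concave; let $X$ be its Marcinkiewicz space. Near $0$,
$$
W(s)\approx\log^{1-p}(1/s)\,(\log\log(1/s))^{-p},
$$
so $\CJ_p(X)<\infty$. For $E\subset Q$, the concavity of $W$ gives
$$
\varphi\Big(\frac{|E|}{|Q|}\Big)\frac{w(E)}{|E|}\leq\frac{W(1)}{|Q|}\,\frac{W(|E|)}{W(|E|/|Q|)}\leq W(1)\max\{1,|Q|^{-1}\}.
$$
As $w$ is bounded near each $x\neq0$, it follows that $M_Xw(x)<\infty$ for all $x\neq0$.

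Let $A$ satisfy \eqref{Orlicz}, write $a(t)=A(t)/t$, and fix $\lambda>0$. Choose a small $\delta>0$ such that $w(x)\geq\lambda x^{-1/2}$ on $(0,\delta)$. By Hölder's inequality,
$$
\infty=\int_0^\delta w^{1/p}x^{-1/p'}dx\leq\Big(\int_0^\delta w\,a(x^{-1/2})dx\Big)^{1/p}\Big(\int_0^\delta a(x^{-1/2})^{1-p'}\frac{dx}x\Big)^{1/p'}.
$$
The last factor is finite by \eqref{Orlicz}. Since $a$ is non-decreasing, $\int_0^\delta A(w/\lambda)=\infty$. As $\lambda$ was arbitrary, $M_Aw\equiv\infty$. For this weight every inequality in Theorem \ref{thm:Be} is void, while \eqref{main} is not.

\subsection{The remaining unweighted problem}

By Theorem \ref{thm:lower} and Corollary \ref{cor:C}, the formula $\BN_p(\CC,X)\approx pp'\CJ_p(X)$ holds uniformly down to $p=1$ if and only if $\|\CC\|_{p\to p}=O(p')$ as $p\to1$. We do not prove this unweighted bound here. By Theorem \ref{thm:end} it would also lower the exponent $2$ in \eqref{Cend} to $1$, and we do not claim that the exponent $2$ is optimal.

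\end{document}
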